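\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fV}{\mathfrak V}
\newcommand{\sN}{\mathsf N}
\newcommand{\Coin}{C_0^\infty}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\begin{center}
{\Large\bf The Microlocal Spectrum Condition\\[4pt] without Complete Passivity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\small\noindent{\bf Abstract.}
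For vector-valued quantum fields obeying a wave equation on a globally hyperbolic, stationary spacetime, the microlocal spectrum condition is known to hold in finite mixtures of ground and KMS states. We show that for fields with canonical commutation relations it holds in \emph{every} passive state. In particular, every passive state on the Borchers algebra of the Klein--Gordon field is Hadamard. The same is true of all passive quasifree states other than traces, bosonic or fermionic. For other states that are not traces, passivity of two copies suffices if the field has canonical anticommutation relations, and passivity of three copies suffices if only weak locality of the two-point function is assumed. Counterexamples show that the numbers two and three cannot be lowered.}

\section{Introduction}

Two quite different criteria are used to single out the stable states of a quantum field on a stationary spacetime. The first is thermodynamical: a state is \emph{passive}, in the sense of Pusz and Woronowicz \cite{PW}, if no work can be gained from it in a cyclic process. The second concerns short distances: the \emph{microlocal spectrum condition} ($\mu$SC) restricts the wavefront sets of the $n$-point distributions \cite{BFK,Rad}. For the Klein--Gordon field, its two-point part is equivalent to the Hadamard condition \cite{Rad}. In this work we determine how much passivity is needed to obtain the $\mu$SC.

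The Hadamard property of ground and thermal states on certain static spacetimes goes back to Fulling, Narcowich and Wald \cite{FNW} and to Junker \cite{Jun}. Sahlmann and Verch \cite{SV} formulated the expectation that passive states of linear fields, at least the quasifree ones, fulfill the $\mu$SC on every globally hyperbolic, stationary spacetime. They proved this for \emph{strictly passive} states, that is, for finite mixtures of ground states and KMS states at inverse temperatures $\beta>0$. Later work has strengthened the conclusion, to analytic wavefront sets \cite{SVW} and to higher $n$-point functions \cite{San}. It has also shown that KMS states with respect to spacelike flows behave differently \cite{PSV}, and has linked passivity to quantum energy inequalities \cite{FV}.

To our knowledge, the hypothesis of strict passivity has not been weakened. It is much stronger than passivity, as is pointed out in \cite{Few}. Indeed, ground and KMS states are exactly the states \emph{all} of whose tensor powers are passive \cite{PW}. The proof in \cite{SV} uses the Boltzmann factor in the KMS condition to suppress negative frequencies, and a passive state need not have any such factor.

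Call a state \emph{$N$-passive} if its $N$-th tensor power is passive. This hierarchy was studied for operator algebras by De Canni\`ere \cite{DC1,DC2}. He related 2-passivity to the modular operator being a decreasing function of the Hamiltonian, and showed that under additional conditions 3-passive states are KMS states. Passive quasifree states of the CAR algebra were analysed by Batty \cite{Bat}. We share with these works, and with \cite{PW}, the idea of comparing the probabilities of energy-raising and energy-lowering transitions. Our aim is not the KMS condition, which may fail here, but rapid decay of the negative frequencies.

We now describe the contents. Section 2 expresses $N$-passivity by inequalities between spectral measures. Section 3 collects what we need about wavefront sets and about measures with gaps. In Section 4 we reduce the $\mu$SC to a decay estimate, and construct creation and annihilation operators without assuming the state to be quasifree.

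Section 5 contains the main result. Let $\omega$ be a state on the Borchers algebra. As in \cite{SV}, assume that its two-point function $\omega_2$ solves a wave equation up to smooth terms, and that the symmetric or the antisymmetric part of $\omega_2$ is smooth at causal separation. Then
\begin{equation}\label{msc}
\WF(\omega_2)\subset\cR ,
\end{equation}
with $\cR$ the set of pairs of null covectors defined in \eqref{R}, in each of the following cases:
\begin{itemize}
\item[(a)] $\omega$ is passive and the field obeys canonical commutation relations;
\item[(b)] $\omega$ is passive, quasifree and not a trace;
\item[(c)] $\omega$ is 2-passive and not a trace, and the field has a scalar anticommutator;
\item[(d)] $\omega$ is 3-passive and not a trace.
\end{itemize}
Cases (a) and (b) confirm the expectation of \cite{SV}, with the unavoidable exception of traces. Case (d) improves \cite[Thm.\ 5.1]{SV} with no further assumption on the field. The assertion that \emph{all} non-tracial passive states fulfill \eqref{msc} is false: we show that the number of copies is optimal both in (c) and in (d).

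The mechanism behind (a) is simple. One quantum of high frequency can be exchanged for $D$ quanta of lower frequencies, with energy to spare. Passivity then gives an inequality between correlations of occupation numbers which gains a factor $1/D$ each time the frequency is tripled, and $D$ is arbitrary. Cases (b)--(d) rest on a gap lemma for positive measures, proved in Appendix A. The counterexamples are constructed in Appendix B.

\section{Passivity and Spectral Measures}

Let $\cA$ be a unital topological $*$-algebra and $\{\alpha_t\}_{t\in\bR}$ a group of continuous $*$-automorphisms. We assume that $\delta(A)=\frac{d}{dt}\alpha_t(A)|_{t=0}$ exists for every $A\in\cA$, as it does for the Borchers algebra. States are always continuous.

\begin{Dfn}
A state $\omega$ is \emph{passive} if
\begin{equation}\label{pass}
\omega\big(A\,\tfrac1i\delta(A)\big)\ge0\qquad\text{for all }A=A^*\in\cA .
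\end{equation}
It is \emph{$N$-passive} if $\omega^{\otimes N}$ satisfies \eqref{pass} on the algebraic tensor power $\cA^{\otimes N}$, with the dynamics $\alpha_t^{\otimes N}$.
\end{Dfn}

This is the notion of passivity proposed in \cite[Sec.\ 2]{SV} for algebras with few unitaries. For $C^*$-dynamical systems it is a consequence of the condition of \cite{PW}. An $N$-passive state is $(N-1)$-passive, and mixtures of passive states are passive.

A density matrix commuting with the Hamiltonian $H$ is passive if its eigenvalues do not increase with the energy. Thus the normalized spectral projection of $H$ for $[0,E]$, when it has finite rank, is passive. If $H$ has integer spectrum and $0\le V\le\frac13$, a density matrix proportional to $e^{-H-V(H)}$ is even 3-passive. In general neither is a mixture of thermal states.

Replacing $A$ by $A+c1$, $c\in\bR$, in \eqref{pass} gives $\omega\circ\delta=0$. So passive states are invariant. For an invariant state, Bochner's theorem provides finite positive measures $\mu_A,\nu_A$ with
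\begin{equation}
\omega(A^*\alpha_t(A))=\int e^{ilt}\,d\mu_A(l),\qquad
\omega(\alpha_t(A)A^*)=\int e^{ilt}\,d\nu_A(l).
\end{equation}
They have moments of all orders, and $\nu_A(I)=\mu_{A^*}(-I)$. In the GNS representation, with cyclic vector $\Omega$ and dynamics $e^{itH}$, $\mu_A$ is the spectral measure of $H$ in the vector $A\Omega$.

The next lemma is a form of the spectral passivity of \cite{DC1}. We include the proof because our algebras are not $C^*$-algebras.

\begin{Lemma}\label{spec}
Let $\omega$ be $N$-passive, let $A,A_1,\dots,A_{N-1}\in\cA$, and let $J,I_1,\dots,I_{N-1}$ be Borel sets with $J-I_1-\dots-I_{N-1}\subset(0,\infty)$. Then
\begin{equation}\label{Npass}
\nu_A(J)\prod_{j}\mu_{A_j}(I_j)\ \le\ \mu_A(J)\prod_{j}\nu_{A_j}(I_j).
\end{equation}
In particular, $\nu_A\le\mu_A$ on $(0,\infty)$ in every passive state.
\end{Lemma}

\begin{proof}
Apply \eqref{pass} to the real and imaginary parts of $B_1\otimes\dots\otimes B_N$ and add the results. This gives $\int d\sigma\ge0$ for the signed measure
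\[
\sigma=(l_1+\dots+l_N)\big(\mu_{B_1}\otimes\dots\otimes\mu_{B_N}-\nu_{B_1}\otimes\dots\otimes\nu_{B_N}\big).
\]
Replacing $B_j$ by a finite sum $\sum_kc_k\alpha_{t_k}(B_j)$ multiplies both $\mu_{B_j}$ and $\nu_{B_j}$ by $|\sum_kc_ke^{ilt_k}|^2$. Trigonometric polynomials are dense in $L^2$ of the finite measure $(1+|l|)(\mu_{B_j}+\nu_{B_j})$. Hence $\sigma$ is non-negative on products of Borel sets, and so $\sigma\ge0$. Now take $B_j=A_j^*$ for $j<N$ and $B_N=A$, and restrict to $(-I_1)\times\dots\times(-I_{N-1})\times J$.
\end{proof}

Suppose that the invariant state $\omega$ is not a trace. By polarization there is $A_0$ with $\omega(A_0A_0^*)\ne\omega(A_0^*A_0)$. After exchanging $A_0$ and $A_0^*$ if necessary, we find $l_0>0$ and $\kappa\in(0,1)$ such that
\begin{equation}\label{kappa}
\mu_{A_0}(I_0)>0,\qquad \nu_{A_0}(I_0)\le\kappa\,\mu_{A_0}(I_0),\qquad I_0:=(-l_0,l_0).
\end{equation}
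If $\omega$ is also 2-passive, Lemma \ref{spec} yields
\begin{equation}\label{two}
\nu_A\le\kappa\,\mu_A\quad\text{on }[l_0,\infty),\qquad A\in\cA .
\end{equation}

\section{Wavefront Sets and Gap Theorems}

\subsection{Stationary Spacetimes and Wave Operators}

We adopt the geometric setting of \cite{SV}. The spacetime $(M,g)$ is globally hyperbolic, of dimension at least two. It carries a group of isometries $\{\tau_t\}_{t\in\bR}$ whose generator $\partial^\tau$ is everywhere timelike and future-pointing. Choosing a smooth spacelike Cauchy surface $\Sigma$ \cite{BS}, we identify $M$ with $\bR\times\Sigma$ so that $\tau_t$ acts by translation. Distinct points of a slice $\{t\}\times\Sigma$ are causally separated.

Let $\fV$ be a complex vector bundle over $M$ with a conjugation $f\mapsto\bar f$. We assume that $\tau_t$ lifts to a smooth group of bundle morphisms commuting with the conjugation, and write $f\mapsto f_t$ for its action on sections. We use local trivializations in which $f_t(s,x)=f(s-t,x)$. Finally, $P$ is a \emph{wave operator}: a second order differential operator on $\fV$ with scalar principal part $g^{\mu\nu}\partial_\mu\partial_\nu$, commuting with the conjugation and with $f\mapsto f_t$.

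For a covector $\xi$ put $\xi_0=\xi(\partial^\tau)$. Let $\cN_\pm$ be the set of null covectors with $\pm\xi_0>0$. Every non-zero null covector lies in $\cN_+\cup\cN_-$. We write $(q,\xi)\sim(q',\xi')$ if the two covectors lie on the same null bicharacteristic, that is, if they are cotangent to one null geodesic and are parallel transports of each other along it. Set
\begin{equation}\label{R}
\cR=\{(q,\xi;q',\xi')\in\cN_-\times\cN_+:\ (q,\xi)\sim(q',-\xi')\}.
\end{equation}

A bidistribution $w$ on $\fV$ is a \emph{bisolution up to $C^\infty$} if $w(Pf\otimes f')$ and $w(f\otimes Pf')$ have smooth kernels. We use the propagation of singularities theorem \cite{DH,Den} in the following form, cf.\ \cite[Sec.\ 3.3]{SV}. If $(q,\xi;q',\xi')\in\WF(w)$ for such a $w$, then each of $\xi,\xi'$ is null or zero. If both are non-zero, then $\WF(w)$ contains the product of the two bicharacteristics through them.

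Parts (i) and (ii) of the next lemma are essentially in the proof of \cite[Thm.\ 5.1]{SV}.

\begin{Lemma}\label{geo}
Let $w$ be a bisolution up to $C^\infty$ with $w(f_t\otimes f'_t)=w(f\otimes f')$ for all $t,f,f'$.
\begin{itemize}
\item[\rm(i)] At every point $(q,\xi;q',\xi')$ of $\WF(w)$, both covectors are null and $\xi_0=-\xi_0'\neq0$.
\item[\rm(ii)] If $w$ is smooth at causally separated pairs, then moreover $(q,\xi)\sim(q',-\xi')$.
\item[\rm(iii)] If $w\ne0$, there are test sections $f,f'$ with causally separated supports such that $t\mapsto w(f'\otimes f_t)$ does not vanish identically.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Invariance is a first order equation with principal symbol $\xi_0+\xi_0'$, so this symbol vanishes on $\WF(w)$. At least one covector is non-zero, hence null with non-zero time component. So the same holds for the other.

(ii) The null geodesics determined by $\xi$ and $\xi'$ each meet every slice exactly once. The two intersection points must agree, since otherwise a singularity would propagate to a causally separated pair. So the geodesics have the same image, and the transport of $\xi'$ to $q$ is a multiple of $\xi$. By (i) the factor is $-1$.

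(iii) Suppose not. Then $w$ vanishes near every pair $((t,x),(t',x'))$ with $x\neq x'$. Integrate the components of $w$ against test functions of $t$ and $t'$. By (i) and \cite[Sec.\ 8.2]{Hor}, the result is a smooth function of $(x,x')$. It vanishes off the diagonal, hence everywhere. Thus $w=0$.
\end{proof}

\subsection{Measures with Gaps}

Write $\hat m(t)=\int e^{ilt}\,dm(l)$. We need two statements to the effect that a measure cannot have a sparse support if $\hat m$ has a gap. The first is Beurling's gap theorem; see \cite[Ch.\ VII]{Koo} or \cite{Pol}.

\begin{Thm}[Beurling]\label{beur}
Let $\rho$ be a finite complex measure on $\bR$. Suppose that it vanishes on disjoint intervals $(a_j,b_j)\subset(1,\infty)$ with $\sum_j(b_j-a_j)^2/a_j^2=\infty$. If $\hat\rho$ vanishes on a non-empty open interval, then $\rho=0$.
\end{Thm}

The second applies when $\hat m$ is only smooth on an interval, and it uses positivity instead. Call an integer $j\ge1$ \emph{occupied} by $m$ if $m([j,j+1))>0$. Let $n_m(\lambda)$ be the number of occupied $j\le\lambda$.

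\begin{Lemma}\label{gap}
For each $t_0>0$ there is $\varepsilon\in(0,t_0)$ with the following property. Let $\mathcal M$ be a set of real measures on $\bR$, of total variation at most $1$ and non-negative on $(0,\infty)$. Suppose that the functions $\hat m$, $m\in\mathcal M$, are smooth on $\varepsilon<|t|<t_0$, each derivative being bounded there uniformly in $m$. Then for all $K,p\ge1$ there is $\lambda_0$ such that, for all $m\in\mathcal M$ and all integers $\lambda\ge\lambda_0$,
\[
n_m(\lambda)\le K\log\lambda\quad\Longrightarrow\quad m([\lambda,\lambda+1))\le\lambda^{-p}.
\]
\end{Lemma}

The proof is given in Appendix A.

\section{Quantum Fields}

\subsection{States on the Borchers Algebra}

Let $\cB=\bigoplus_{n\ge0}\Coin(\fV^{\boxtimes n})$ be the Borchers algebra of $\fV$, with the automorphisms $\alpha_t$ induced by $f\mapsto f_t$ \cite[Sec.\ 4]{SV}. A state $\omega$ on $\cB$ is given by its $n$-point distributions $\omega_n$. We denote by $\Phi(f)$ both the generators of $\cB$ and their GNS representatives, so that $\Phi(f)^*=\Phi(\bar f)$. Put
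\[
\omega_2^{(\pm)}(f\otimes f')=\tfrac12\big(\omega_2(f\otimes f')\pm\omega_2(f'\otimes f)\big).
\]
The two standing assumptions of \cite[Thm.\ 5.1]{SV} are:
\begin{itemize}
\item[(W)] $\omega_2$ is a bisolution up to $C^\infty$ for $P$.
\item[(L)] One of $\omega_2^{(+)},\omega_2^{(-)}$ is smooth at causally separated pairs of points.
\end{itemize}

The field has a \emph{scalar commutator} (upper sign) or a \emph{scalar anticommutator} (lower sign) if, in the GNS representation,
\[
\Phi(f)\Phi(f')\mp\Phi(f')\Phi(f)=2\omega_2^{(\mp)}(f\otimes f')\,1 .
\]
We say that it obeys \emph{canonical commutation relations} (CCR) if it has a scalar commutator, and $\omega_2^{(-)}$ is non-zero and vanishes at causal separation. This includes the usual case where the commutator is $i$ times the causal propagator of $P$.

A state is \emph{quasifree} if its $n$-point functions are given by the bosonic or the fermionic Wick formula. Its field then has a scalar commutator or anticommutator, respectively. The Wick formula is cyclically invariant when $\omega_2$ is symmetric. So a quasifree state is a trace exactly if $\omega_2^{(-)}=0$.

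For invariant $\omega$ we abbreviate $\mu_f=\mu_{\Phi(f)}$ and $\nu_f=\nu_{\Phi(f)}$. Then
\begin{equation}\label{mf}
2\omega_2^{(\pm)}(\bar f\otimes f_t)=\int e^{ilt}\,d(\mu_f\pm\nu_f)(l).
\end{equation}
Let $\|f\|_s$ denote a $C^s$-norm. For $f$ supported in a fixed compact set, the total masses of $\mu_f$ and $\nu_f$ are at most $c\|f\|_s^2$, for some $c$ and $s$.

\subsection{A Spectral Criterion}

\begin{Prop}\label{crit}
Let $\omega$ be an invariant state satisfying {\rm(W)} and {\rm(L)}. Suppose that every point has a neighbourhood $\cO$ and an $s\in\bN$ such that, for each $p\in\bN$,
\begin{equation}\label{decay}
\nu_f([\lambda,\infty))\le c_p\,\lambda^{-p}\,\|f\|_s^2\qquad(\lambda\ge1,\ \supp f\subset\cO).
\end{equation}
Let $w$ be the part of $\omega_2$ singled out in {\rm(L)}. Then
$\WF(\omega_2)=\WF(w)\cap(\cN_-\times\cN_+)\subset\cR$.
\end{Prop}

\begin{proof}
We work with the vector-valued distribution $u(f)=\Phi(f)\Omega$, as in \cite{SVW}. Take coordinates $y=(t,x)$ on $\cO$, fix $f$ supported in $\cO$, and put $f^k=e^{-ik\cdot y}f$. Let $k$ range over a cone $k_0\le-\gamma|k|$ with $\gamma>0$, and let $E$ be the spectral resolution of $H$. We may enlarge $s$ so that $\|u(\cdot)\|\le c\|\cdot\|_s$ on sections supported in $\supp f$.

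The squared norm of $E((-\infty,k_0/2])\,u(f^k)$ equals $\nu_{\overline{f^k}}([|k_0|/2,\infty))$. By \eqref{decay} it decays rapidly in $k$. Next, $Hu(f)=u(i\partial_tf)$, so
\[
(H-k_0)^p\,u(f^k)=u\big(((i\partial_t)^pf)^k\big)=O(|k|^s)\qquad\text{for every }p .
\]
Since $|l-k_0|\ge|k_0|/2$ for $l>k_0/2$, the vector $E((k_0/2,\infty))\,u(f^k)$ decays rapidly as well. Hence so does $u(f^k)$.

Now $|\omega_2(f'\otimes f)|\le\|u(\bar f')\|\,\|u(f)\|$. Therefore $\WF(\omega_2)$ contains no point with $\xi'_0<0$. By Lemma \ref{geo}(i), $\WF(\omega_2)\subset\cN_-\times\cN_+$. The transpose of $\omega_2$ then has its wavefront set in the disjoint set $\cN_+\times\cN_-$. This gives the asserted equality. The inclusion in $\cR$ is Lemma \ref{geo}(ii) applied to $w$.
\end{proof}

\subsection{Modes}

For $\chi\in\Coin(\bR)$ put $\check\chi(t)=\frac1{2\pi}\int\chi(l)e^{-ilt}\,dl$. We call
\[
Z=\int\check\chi(t)\,\Phi(f_t)\,dt
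\]
a \emph{mode with spectrum} $\supp\chi$. It is not an element of $\cB$, so products of modes need a justification. For such a product $X$ we write $\omega(X)=\langle\Omega,X\Omega\rangle$, and we define $\mu_X,\nu_X$ from the vectors $X\Omega$ and $X^*\Omega$ as in Section 2.

\begin{Lemma}\label{modes}
Let $\omega$ be invariant, and let the field have a scalar commutator or anticommutator.
\begin{itemize}
\item[\rm(i)] The modes generate a $*$-algebra of operators on a dense domain containing $\Omega$, and their (anti)commutators are scalars. The adjoint $Z^*$ is a mode with spectrum $-\supp\chi$, and
\[
\omega(Z^*Z)=\int|\chi|^2\,d\mu_f,\qquad\omega(ZZ^*)=\int|\chi|^2\,d\nu_f .
\]
\item[\rm(ii)] If $X$ is a product of modes with spectra $K_1,\dots,K_n$, then $\mu_X$ and $\nu_X$ are carried by $K_1+\dots+K_n$, which we call the spectrum of $X$. Two modes with $0\notin K_1+K_2$ satisfy $\omega(Z_1Z_2)=0$ and (anti)commute.
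\item[\rm(iii)] For such $X$ there are $A_k\in\cB$ with $\mu_{A_k}\to\mu_X$ and $\nu_{A_k}\to\nu_X$ in total variation. In particular, \eqref{Npass} and \eqref{two} extend to products of modes.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $x_j=\Phi(f^{(j)}_{t_j})$, $j=1,\dots,n$, with real sections $f^{(j)}$. We claim that $\omega(W)$ is a bounded function of $(t_1,\dots,t_n)$ for every word $W$ in $x_1,\dots,x_n$, and argue by induction on $n$. The (anti)commutators of the $x_j$ are bounded scalars, by invariance and the Cauchy--Schwarz inequality. Moving all factors $x_n$ to the right, we write $W$ as a linear combination, with bounded coefficients, of terms $W'x_n^k$, where $W'$ is a word in $x_1,\dots,x_{n-1}$. Then
\[
|\omega(W'x_n^k)|^2\le\omega(W'W'^*)\,\omega(x_n^{2k}).
\]
The first factor is bounded by induction, and the second is independent of $t_n$. This proves the claim.

By linearity, $\Phi(f^{(1)}_{t_1})\cdots\Phi(f^{(n)}_{t_n})\Omega$ is thus bounded and continuous in the $t_j$ for arbitrary test sections. It can be integrated against $h_1(t_1)\cdots h_n(t_n)$ with $h_j\in L^1(\bR)$. The resulting vectors span a dense subspace, on which a mode acts by adding a factor on the left. This action is well defined because it has a formal adjoint of the same form. The (anti)commutation relations survive the integration, and $Z\Omega=\chi(H)\Phi(f)\Omega$. This proves (i).

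Applying $e^{isH}$ to $X\Omega$ replaces the integration kernel by $\prod_j\check\chi_j(t_j-s)$. As a function of $s$, this is a superposition of the $e^{ils}$ with $l\in K_1+\dots+K_n$. The same argument applies to $X^*$, and this gives the first assertion of (ii). The second follows, since a scalar (anti)commutator equals its expectation value.

For (iii), approximate each $\check\chi_j$ in $L^1$ by functions $h\in\Coin(\bR)$, for which $\int h(t)f_t\,dt$ is a test section. This gives $A_k\in\cB$ with $A_k\Omega\to X\Omega$ and $A_k^*\Omega\to X^*\Omega$.
\end{proof}

\section{Passivity and Microlocal Spectrum Condition}

We keep the geometric assumptions of Section 3.1.

\begin{Thm}\label{main}
Let $\omega$ be a state on $\cB$ satisfying {\rm(W)} and {\rm(L)}. Suppose that one of the following holds.
\begin{itemize}
\item[\rm(a)] $\omega$ is passive and the field obeys CCR.
\item[\rm(b)] $\omega$ is passive, quasifree and not a trace.
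\item[\rm(c)] $\omega$ is 2-passive and not a trace, and the field has a scalar anticommutator.
\item[\rm(d)] $\omega$ is 3-passive and not a trace.
\end{itemize}
Then $\WF(\omega_2)\subset\cR$.
\end{Thm}

\begin{proof}
By Proposition \ref{crit} it suffices to prove \eqref{decay}, and only large $\lambda$ matter. Steps 1--3 treat case (a), and Steps 4--6 treat the other cases.

\medskip\noindent
{\it 1.)} In case (a) we first find a mode at every scale. Apply Lemma \ref{geo}(iii) to $\omega_2^{(-)}$. It gives $f,f'$ with causally separated supports such that
\[
2\omega_2^{(-)}(f'\otimes f_t)=\hat\rho(t)
\]
does not vanish identically. By \eqref{mf} and polarization, $\rho$ is a linear combination of four measures of the form $\mu_h-\nu_h$, with $h$ a test section. By locality, $\hat\rho$ vanishes near $t=0$. So Theorem \ref{beur} provides $x>0$ such that $\rho$ vanishes on no interval $(y,2y)$ with $y\ge x$.

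The measures $\mu_h-\nu_h$ are non-negative on $(0,\infty)$ by Lemma \ref{spec}. Hence for each $j\ge1$ there is a mode $b_j^*$ such that
\[
b_j^*\text{ has spectrum in }(3^jx,\,2\cdot3^jx),\qquad[b_j,b_j^*]=1 .
\]
By Lemma \ref{modes}(ii), these modes and their adjoints commute for different $j$. Put $\sN_j=b_j^*b_j$. For finite $S\subset\bN$ put $b_S=\prod_{j\in S}b_j$ and $\sN_S=\prod_{j\in S}\sN_j=b_S^*b_S$.

\medskip\noindent
{\it 2.)} Let $S\subset\{1,\dots,k\}$, and let $Z$ be any mode with spectrum in $(3^{k+1}x,\infty)$. Then $Z$ commutes with $b_j$ and $b_j^*$ for $j\le k$. Since $\sum_{j\le k}2\cdot3^j<3^{k+1}$, the product $Y=Zb_S$ has spectrum in $(0,\infty)$. Passivity therefore gives $\omega(YY^*)\le\omega(Y^*Y)$. With the scalar $c(Z)=[Z^*,Z]$ we have
\[
YY^*=ZZ^*\prod_{j\in S}(\sN_j+1),\qquad Y^*Y=\big(ZZ^*+c(Z)\big)\sN_S .
\]
The terms $ZZ^*\sN_S$ cancel, and we obtain
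\begin{equation}\label{key}
\sum_{S'\subsetneq S}\omega(ZZ^*\sN_{S'})\ \le\ c(Z)\,\omega(\sN_S).
\end{equation}
Every term on the left is non-negative, because $ZZ^*\sN_{S'}=(Z^*b_{S'})^*(Z^*b_{S'})$.

\medskip\noindent
{\it 3.)} Fix $p\in\bN$, put $D=3^p$, and define for $k\ge D$
\[
M_k=\min\{\omega(\sN_S):\ S\subset\{1,\dots,k\},\ |S|=D\}.
\]
Use \eqref{key} with a minimizing $S$ and with $Z=b_{k+1}^*$. Each of the $D$ subsets $S'$ with $D-1$ elements contributes $\omega(\sN_{S'\cup\{k+1\}})\ge M_{k+1}$. Thus $DM_{k+1}\le M_k$, and so
\[
M_k\le D^DM_D\,3^{-pk}.
\]
Now use \eqref{key} with the same $S$ and a general $Z$, keeping only the term $S'=\emptyset$. This gives $\omega(ZZ^*)\le M_k\,c(Z)\le M_k\,\omega(Z^*Z)$. As $\chi$ and $f$ in the definition of $Z$ are arbitrary,
\[
\nu_f\le D^DM_D\,3^{-pk}\,\mu_f\quad\text{on }(3^{k+1}x,\infty),\qquad k\ge D .
\]
Choosing $k$ with $3^{k+1}x<\lambda\le3^{k+2}x$ proves \eqref{decay} in case (a).

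\medskip\noindent
{\it 4.)} In the remaining cases, choose $A_0,l_0,\kappa$ as in \eqref{kappa}. In case (b) we can take $A_0$ to be a field operator, since $\omega_2^{(-)}\neq0$. If the supports of all $\mu_f$ have a common upper bound, then \eqref{decay} follows from $\nu_f\le\mu_f$. So we assume that they do not.

For $y>0$, let $r(y)$ be the least number such that $\nu_A\le r(y)\mu_A$ on $[y,\infty)$ for all $A$. Here $A$ ranges over the field operators in case (b), and over all of $\cB$ in cases (c) and (d). The function $r$ is non-increasing and at most $1$. We claim that there is $d\in\bN$ such that
\begin{equation}\label{step}
r(j+d)\le\kappa\,r(j-d)\qquad\text{whenever }j>d\text{ is occupied by some }\mu_f .
\end{equation}

Let $j>l_0+1$ be occupied by $\mu_f$. Put $I=(j-1,j+1)$, and let $J$ be an open interval in $(j+1+l_0,\infty)$. In case (d), Lemma \ref{spec} gives
\begin{equation}\label{three}
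\nu_A(J)\,\mu_f(I)\,\mu_{A_0}(I_0)\le\mu_A(J)\,\nu_f(I)\,\nu_{A_0}(I_0).
\end{equation}
Hence $\nu_A(J)\le\kappa\,r(j-1)\mu_A(J)$, which proves \eqref{step}.

In case (b), form modes $Z_1,Z_2,Z_3$ from $A,\Phi(f),A_0$, with spectra in $J,I,I_0$ respectively. The product $Y=Z_1Z_2^*Z_3^*$ has spectrum in $(0,\infty)$, so $\omega(YY^*)\le\omega(Y^*Y)$. The sets $\pm J,\pm I,I_0$ are mutually disjoint. Thus only the nested pairing contributes to Wick's formula on either side, and
\[
\omega(Z_1Z_1^*)\,\omega(Z_2^*Z_2)\,\omega(Z_3^*Z_3)\le\omega(Z_1^*Z_1)\,\omega(Z_2Z_2^*)\,\omega(Z_3Z_3^*).
\]
Letting the three cutoffs increase to the indicator functions of $J,I,I_0$, we recover \eqref{three}, and hence \eqref{step}.

\medskip\noindent
{\it 5.)} In case (c), fix a mode $b^*$ with $bb^*+b^*b=1$ whose spectrum has diameter at most $1$ and lies in $(l_0+1,l_1)$, for some $l_1$. Let $j>l_1+2$ be occupied by some $\mu_f$. Choose a mode $a^*$ with $aa^*+a^*a=1$ whose spectrum has diameter at most $1$ and lies in $(j-1,j+1)$.

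By Lemma \ref{modes}(ii), $a^2=b^2=0$, and $a,a^*$ anticommute with $b,b^*$. So $\sN_a=a^*a$ and $\sN_b=b^*b$ are commuting projections. They and their complements $aa^*$, $bb^*$ have spectrum in $[-1,1]$ in the sense of Lemma \ref{modes}. Let $\pi_{ik}$, for $i,k\in\{0,1\}$, be the probability in $\omega$ that $\sN_a=i$ and $\sN_b=k$.

The products $a^*\sN_b$ and $a^*(1-\sN_b)$ have spectrum in $[j-2,\infty)$, and $b^*(1-\sN_a)$ has spectrum in $[l_0,\infty)$. The definition of $r$, together with \eqref{two} and Lemma \ref{modes}(iii), gives
\[
\pi_{11}\le r(j-2)\,\pi_{01},\qquad\pi_{10}\le\pi_{00},\qquad\pi_{01}\le\kappa\,\pi_{00}.
\]
In particular $\pi_{00}\ge\frac14$. The product $Y=a^*b^*$ has spectrum in $(0,j+1+l_1)$, with $\omega(Y^*Y)=\pi_{00}$ and $\omega(YY^*)=\pi_{11}$. Apply \eqref{Npass} with $N=2$ and $A_1=Y$. For every $A\in\cB$ we find
\[
\nu_A\le\frac{\pi_{11}}{\pi_{00}}\,\mu_A\le\kappa\,r(j-2)\,\mu_A\quad\text{on }[j+1+l_1,\infty).
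\]
This proves \eqref{step} in case (c).

\medskip\noindent
{\it 6.)} It remains to deduce \eqref{decay} from \eqref{step}. Let $w=\omega_2^{(\pm)}$ be the part in (L), and put $m_f=\mu_f\pm\nu_f$. On $(0,\infty)$ we have $m_f\ge0$, and every integer occupied by $m_f$ is occupied by $\mu_f$.

Let $\lambda$ be an integer. At least $n_{m_f}(\lambda)-2d$ occupied integers lie in $(d,\lambda-d]$, and at least a fraction $1/2d$ of these can be chosen with mutual distances at least $2d$. Iterating \eqref{step} along them gives
\begin{equation}\label{count}
r(\lambda)\le\kappa^{\,n_{m_f}(\lambda)/2d\,-1}.
\end{equation}
A single application of \eqref{step} also shows that $r(\lambda)\le\kappa$ for all large $\lambda$. So, for large $\lambda$ and all $f$,
\begin{equation}\label{dom}
\nu_f\le(1-\kappa)^{-1}m_f\quad\text{on }[\lambda,\infty).
\end{equation}

Fix $q\in M$. By strong causality there is $t_0>0$ such that no null geodesic joins $q$ to $\tau_tq$ for $0<|t|\le t_0$. By Lemma \ref{geo}(ii), $w$ is smooth near these pairs. Take $\varepsilon$ from Lemma \ref{gap}. Then choose a relatively compact neighbourhood $\cO$ of $q$ so small that $w$ is smooth near $\overline\cO\times\tau_t\overline\cO$ for all $\varepsilon\le|t|\le t_0$.

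Choose $s$ and $c>0$ such that $\mu_f(\bR)+\nu_f(\bR)\le1$ whenever $\supp f\subset\cO$ and $\|f\|_s\le c$. By \eqref{mf}, the measures $m_f$ belonging to these $f$ satisfy the hypotheses of Lemma \ref{gap}.

Given $p$, choose $K\ge1$ with $K\log(1/\kappa)\ge2dp$, and let $\lambda$ be a large integer. If $n_{m_f}(\lambda)>K\log\lambda$, then \eqref{count} gives $\nu_f([\lambda,\lambda+1))\le\kappa^{-1}\lambda^{-p}$. Otherwise, Lemma \ref{gap} and \eqref{dom} give $\nu_f([\lambda,\lambda+1))\le(1-\kappa)^{-1}\lambda^{-p}$. The bounds are uniform in $f$, and $p$ is arbitrary. Summing over $\lambda$ and rescaling $f$ proves \eqref{decay}.
\end{proof}

\begin{Cor}
On a globally hyperbolic, stationary spacetime, let $\omega$ be a passive state on the Borchers algebra in which the scalar field obeys the Klein--Gordon equation and the usual commutation relations. Then $\WF(\omega_2)=\cR$, so $\omega_2$ is of Hadamard form. All truncated $n$-point functions with $n\ne2$ are smooth, and $\omega$ fulfills the $\mu$SC of \cite{BFK} for all $n$.
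\end{Cor}

\begin{proof}
The causal propagator has wavefront set $\{(q,\xi;q',\xi'):(q,\xi)\sim(q',-\xi')\}$ \cite{DH,Rad}. So case (a) and the equality in Proposition \ref{crit} give $\WF(\omega_2)=\cR$, which is equivalent to the Hadamard form \cite{Rad}. For a field with scalar commutator, this implies the statements on higher $n$-point functions by \cite[Thm.\ 4.2, Cor.\ 4.3]{San}.
\end{proof}

The next proposition shows that Theorem \ref{main} is sharp in several respects. It is proved in Appendix B.

\begin{Prop}\label{sharp}
Consider Minkowski spacetime of any dimension at least two, with the trivial line bundle and $P=\Box+1$. There are states of each of the following kinds for which $\omega_2$ is an exact bisolution, one of $\omega_2^{(\pm)}$ vanishes at causal separation, and $\WF(\omega_2)\not\subset\cR$:
\begin{itemize}
\item[\rm(1)] a fermionic quasifree trace on $\cB$, which is $N$-passive for every $N$;
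\item[\rm(2)] a passive state on $\cB$, not a trace, with scalar anticommutator;
\item[\rm(3)] a 2-passive state on $\cB$, not a trace;
\item[\rm(4)] for each $r\in\bN$, a passive state of the Weyl algebra of the Klein--Gordon field which has $n$-point distributions for all $n\le2r$.
\end{itemize}
\end{Prop}

By (1), traces must be excluded in (b)--(d). By (2), case (a) has no fermionic counterpart, quasifreeness cannot be dropped from (b), and two copies are needed in (c). By (3), three copies are needed in (d). Finally, (4) shows that case (a) depends on the existence of all $n$-point functions, which is part of the definition of a state on $\cB$.

We close with a remark on mixtures. The estimate \eqref{decay} is preserved under finite convex combinations. It holds trivially in ground states, where $\nu_f=0$ on $(0,\infty)$, and in KMS states with $\beta>0$, where $\nu_f=e^{-\beta l}\mu_f$. So \eqref{msc} holds for every finite mixture of such states and of states covered by Theorem \ref{main}, provided the mixture satisfies (W) and (L). This contains \cite[Thm.\ 5.1]{SV}.

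\appendix

\section{Proof of Lemma \ref{gap}}

Fix an even Schwartz function $\varphi\ge0$ with $\int\varphi=1$, $\supp\hat\varphi\subset[-t_0/2,t_0/2]$ and $c_0:=\min_{[-1,1]}\varphi>0$. Choose $0<\eta\le\min(1,t_0/4)$ so small that
\begin{equation}\label{eta}
2\eta\int|y|\,\varphi(y)\,dy\le\frac14,\qquad
\frac2{c_0}\sum_{|k|\ge\frac1{2\eta}-2}\ \max_{[k,k+1]}\varphi\le\frac14 .
\end{equation}
Put $\varepsilon=10^{-5}\eta$.

Suppose that $m\in\mathcal M$ satisfies $n_m(\lambda)\le K\log\lambda$ and $m([\lambda,\lambda+1))>\lambda^{-p}$. We derive a contradiction for large $\lambda$. All estimates are uniform in $m$, and $O(\lambda^{-\infty})$ denotes decay faster than every power.

\medskip\noindent
{\it 1.) Reduction to an entire function.} Take even Schwartz functions $\psi,\Psi$ whose Fourier transforms have values in $[0,1]$, such that
\[
\hat\psi=1\text{ on }[-2\varepsilon,2\varepsilon],\quad\supp\hat\psi\subset[-3\varepsilon,3\varepsilon],\qquad
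\hat\Psi=1\text{ on }[-\tfrac34t_0,\tfrac34t_0],\quad\supp\hat\Psi\subset(-t_0,t_0).
\]
Then $u=m*\psi$ is real on $\bR$ and entire, with $|u(z)|\le e^{3\varepsilon|\mathrm{Im}\,z|}$. By the smoothness assumption, $v=m*(\Psi-\psi)$ lies in a fixed bounded subset of Schwartz space. If $R$ is continuous and integrable with $\supp\hat R\subset[-\frac34t_0,\frac34t_0]$, then $R*\Psi=R$, and so $\int R\,dm=\int R\,(u+v)\,dl$.

Put
\[
n=\big\lceil(480(p+1)+4K)\log\lambda\big\rceil,\qquad L=\frac{4\pi n}{\eta},\qquad
\theta(l)=\Big(\frac{\sin(\pi l/L)}{\pi l/L}\Big)^{2n}.
\]
The function $\theta$ has exponential type $\eta/2$. It satisfies $\theta\ge\frac12$ on $[-1,1]$ and $0\le\theta(l)\le\min\{1,(L/\pi|l|)^{2n}\}$.

Suppose that $R$ is as above and $|R|\le c\,\theta(\cdot-x)$, with $c$ fixed and $|x-\lambda|\le3L$. Then $R=O(\lambda^{-\infty})$ on $l\le\lambda/2$, while $v=O(\lambda^{-\infty})$ on $l\ge\lambda/2$, both uniformly and in $L^1$. Hence
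\begin{equation}\label{quad}
\int_{(0,\infty)}R\,dm=\int R\,u\,dl+O(\lambda^{-\infty}).
\end{equation}
Taking $R=\theta(\cdot-\lambda)$ gives
\[
\tfrac12\lambda^{-p}\le2L\max_{|l-\lambda|\le L}|u(l)|+2L\pi^{-2n}+O(\lambda^{-\infty}).
\]
Since $L=O(\log\lambda)$, there is a real $x_1$ with $|x_1-\lambda|\le L$ and $|u(x_1)|\ge\lambda^{-p-1}$.

\medskip\noindent
{\it 2.) A lower bound to the left of $\lambda$.} Let $J=[\lambda-3L,\lambda-2L]$. For non-real $z$, the Poisson inequality for bounded analytic functions in a half-plane gives
\[
\log|u(z)|\le3\varepsilon|\mathrm{Im}\,z|+\frac1\pi\int\frac{|\mathrm{Im}\,z|}{|l-z|^2}\,\log|u(l)|\,dl ,
\]
and $\log|u|\le0$ on $\bR$. Average this over the circle $|z-x_1|=L$ and use that $\log|u|$ is subharmonic. On two thirds of the circle $|\mathrm{Im}\,z|\ge L/2$, and there the Poisson kernel is at least $1/(50\pi L)$ for $l\in J$. As $75\pi<240$, we obtain
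\[
\frac1L\int_J\log|u|\,dl\ \ge\ -240\big((p+1)\log\lambda+3\varepsilon L\big).
\]

Let $\Pi(l)=\prod_j\sin^2(\pi(l-j)/L)$, the product being taken over the occupied $j\le\lambda$. It has exponential type at most $\eta/2$. Since $J$ is a full period, the mean of $\log\Pi$ over $J$ is $-2n_m(\lambda)\log2\ge-2K\log\lambda$.

Our choices ensure $240(p+1)\log\lambda+2K\log\lambda\le n/2$ and $720\,\varepsilon L\le n/2$. So there is $x_2\in J$ with $\Pi(x_2)|u(x_2)|\ge e^{-n}$.

\medskip\noindent
{\it 3.) The contradiction.} Put $Q=\Pi\cdot\theta(\cdot-x_2)$, $h=Qu$ and $G=\max_\bR|h|$. Then $G\ge e^{-n}$, which is at least a fixed negative power of $\lambda$. For $|l-x_2|\ge L$ we have $|h(l)|\le\pi^{-2n}<G$. So the maximum is attained at some $x_3\in(\lambda-4L,\lambda-L)$.

The function $h$ has exponential type at most $2\eta$, so $|h'|\le2\eta G$ by Bernstein's inequality. Thus $h$ has no zero at distance less than $1/2\eta$ from $x_3$. But $h$ vanishes at every occupied $j\le\lambda$. It follows that the positive measure $m'=Q\,m|_{(0,\infty)}$ vanishes on $|l-x_3|<\frac1{2\eta}-1$.

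Apply \eqref{quad} to $R=Q\cdot\varphi(y-\cdot)$, which has exponential type at most $\frac34t_0$. For large $\lambda$ this gives
\[
|m'*\varphi(y)-h*\varphi(y)|\le G/4\qquad\text{for all }y\in\bR .
\]
Hence $m'*\varphi\le2G$, and every unit interval has $m'$-measure at most $2G/c_0$. The second inequality in \eqref{eta} now gives $m'*\varphi(x_3)\le G/4$. The first, together with $|h'|\le2\eta G$, gives $|h*\varphi(x_3)|\ge3G/4$. These two bounds contradict the last display. \qed

\section{Proof of Proposition \ref{sharp}}

Let the spacetime be $\bR\times\bR^d$ with $d\ge1$. Put $\epsilon(k)=\sqrt{1+|k|^2}$ and
\[
f^\pm(k)=\int f(t,x)\,e^{\pm i(\epsilon t-k\cdot x)}\,dt\,dx .
\]
All our examples have two-point functions of the form
\[
\omega_2(f\otimes f')=\int\big(a\,f^-f'^+ +b\,f^+f'^-\big)\,dk ,
\]
with bounded functions $a,b\ge0$ of $\epsilon$. These are exact bisolutions. If $a-b$ is a multiple of $1/\epsilon$, then $\omega_2^{(-)}$ is a multiple of the causal propagator. If $a+b=1$, then $\omega_2^{(+)}$ is a multiple of its time derivative. In either case that part of $\omega_2$ vanishes at causal separation.

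Suppose that $\WF(\omega_2)\subset\cR$. Then the translation invariant kernel of $\omega_2$ can be restricted to the time axis, and the restriction $\int(ae^{i\epsilon t}+be^{-i\epsilon t})\,dk$ has only positive frequencies in its wavefront set. Multiply it by a cutoff whose Fourier transform is non-negative, and positive on $[-1,1]$. Since $a,b\ge0$, we get $\int_{\lambda\le\epsilon\le\lambda+1}b\,dk=O(\lambda^{-\infty})$. It therefore suffices in each example to bound $b$ from below by a power of $\epsilon$.

\medskip\noindent
(1) Take the fermionic quasifree state with $a=b=\frac12$. It and all its tensor powers are invariant traces, so \eqref{pass} holds with equality.

\medskip\noindent
(2) Let $\omega_\beta$ be the fermionic quasifree KMS state with $b=(e^{\beta\epsilon}+1)^{-1}$ and $a=1-b$. The anticommutator does not depend on $\beta$, and the $n$-point distributions are bounded uniformly in $\beta$. So $\omega=\sum_{j\ge1}2^{-j}\omega_{2^{-j}}$ is a passive state on $\cB$ with scalar anticommutator. It is not a trace, since $a>b$. The term with $2^{j-1}\le\epsilon<2^j$ shows that $b\ge1/(2(e+1)\epsilon)$.

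\medskip\noindent
(3) Let $\varrho(k)=c\,\epsilon^{-d-1}$, normalized to be a probability density. On $\mathbb C^2$ put $\sigma_+=|1\rangle\langle0|$ and $\sigma_-=\sigma_+^*$. For each $k$, the formula
\[
\pi_k(\Phi(f))=(\varrho\epsilon)^{-1/2}\big(f^+(k)\sigma_+ +f^-(k)\sigma_-\big)
\]
extends to a continuous $*$-homomorphism $\pi_k:\cB\to M_2(\mathbb C)$. It intertwines $\alpha_t$ with the dynamics generated by $\epsilon|1\rangle\langle1|$. For $A\in\cB$ without constant term, $\pi_k(A)$ decays rapidly in $k$, with bounds continuous in $A$. Hence
\[
\omega(A)=\int\varrho(k)\,\mathrm{tr}\big(\mathrm{diag}(\tfrac23,\tfrac13)\,\pi_k(A)\big)\,dk
\]
is a state on $\cB$. It has $a=2/(3\epsilon)$ and $b=1/(3\epsilon)$, so it is not a trace.

The state $\omega\otimes\omega$ is an average of states of four-level systems, with energies $E_i=0,\epsilon,\epsilon',\epsilon+\epsilon'$ and populations $p_i=\frac49,\frac29,\frac29,\frac19$. For a hermitean matrix $X$, the expression in \eqref{pass} equals
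\[
\tfrac12\sum_{i,j}(p_i-p_j)(E_j-E_i)\,|X_{ij}|^2\ \ge0 .
\]
So $\omega$ is 2-passive.

\medskip\noindent
(4) Let $\omega_\beta$ be the quasifree KMS state of the Weyl algebra, with $b=(2\epsilon)^{-1}(e^{\beta\epsilon}-1)^{-1}$ and $a=b+(2\epsilon)^{-1}$. Its $n$-point distributions are $O(\beta^{-n/2})$ as $\beta\to0$. The normalized mixture $c\sum_{j\ge1}2^{-j(r+1)}\omega_{2^{-j}}$ is passive, being a mixture of KMS states, and it has $n$-point distributions for $n\le2r$. The term with $2^{j-1}\le\epsilon<2^j$ shows that $b\ge c'\epsilon^{-r-2}$. \qed

\end{document}
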